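\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\RN}{{\rm RN}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that sparse robust outexpanders\\ are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo and Patel proved that a robust $(\nu,\tau)$-outexpander on $n$ vertices with suitably large minimum semi-degree has cycles of all lengths from $\nu n/2$ to $n$ through every vertex, even when $\nu$ is of order $(\log^2 n/n)^{1/13}$. We give a short proof of their theorem which uses only Hall's theorem and Hoeffding's inequality. It needs no absorber, rotations, sorting network or connecting lemma. The same proof gives all lengths from $10^5\nu^{-6}\log^2 n$ to $n$, so for Hamilton cycles the exponent $1/13$ improves to $1/6$.
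\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs in this paper are finite and have no loops or parallel edges, although two vertices may be joined in both directions. A digraph is \emph{Hamiltonian} if some directed cycle contains all of its vertices. The classical theorems of Dirac~\cite{Dirac} and Ghouila-Houri~\cite{GH} guarantee such a cycle when all degrees are at least half the number of vertices. Much smaller degrees are enough if the digraph expands in the following sense.

\begin{definition}
Let $0<\nu\le\tau<1$ and let $D$ be a digraph on $n$ vertices. For $S\subseteq V(D)$, write $\RN^+_\nu(S)$ for the set of vertices with $\nu n$ or more inneighbours in $S$. Then $D$ is a \emph{robust $(\nu,\tau)$-outexpander} if
\[
|\RN^+_\nu(S)|\ge |S|+\nu n \qquad\text{whenever}\qquad \tau n\le |S|\le (1-\tau)n.
\]
\end{definition}

The \emph{minimum semi-degree} $\delta^0(D)$ is the smallest of all the indegrees and outdegrees in $D$. K\"uhn, Osthus and Treglown~\cite{KOT} showed that large robust outexpanders with fixed parameters and linear minimum semi-degree are Hamiltonian. Their proof, like the shorter one sketched in~\cite{KOsurvey}, rests on the Regularity Lemma. Lo and Patel removed this dependence and allowed the parameters to decay polynomially with $n$.

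\begin{theorem}[Lo and Patel {\cite[Theorem 1.3]{LP}}]\label{th:LP}
Suppose that
\[
4\sqrt[13]{\log^2 n/n}<\nu\le\tau\le\gamma/16<1/16,
\]
and that $D$ is a robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0(D)\ge\gamma n$. Then every vertex of $D$ lies on a directed cycle of length $\ell$, for every integer $\ell$ with $\nu n/2\le\ell\le n$.
\end{theorem}

This result has applications to oriented graphs and degree sequences~\cite{LP}, and to the Lov\'asz conjecture for moderately dense Cayley graphs~\cite{BDMP}. Its proof has two main parts. One builds an absorbing cycle out of alternating paths and ladders, and the other uses a rotation--extension argument to cover the remaining vertices by few cycles. We give a much shorter proof, which yields the following stronger statement.

\begin{theorem}\label{th:main}
Suppose that $0<\nu\le\tau\le\gamma/2<1/2$, and that $D$ is a robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0(D)\ge\gamma n$. Then every vertex of $D$ lies on a directed cycle of length $\ell$, for every integer $\ell$ with
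\[
10^5\nu^{-6}\log^2 n\le\ell\le n.
\]
\end{theorem}

In particular, $D$ is Hamiltonian as soon as $\nu\ge 7\sqrt[6]{\log^2 n/n}$.

\subsection{Hamiltonicity via random layers}

We split the vertices at random into small layers of equal size and join consecutive layers by perfect matchings. This strategy goes back to H\"aggkvist and Thomason~\cite{HT}. The matchings produce many disjoint paths. To join these into one cycle, H\"aggkvist and Thomason set aside a subdigraph that imitates a sorting network.

The closest work to ours is that of DeBiasio~\cite{DeB}, who carried out this strategy in robust outexpanders. He used the container method of Kleitman and Winston~\cite{KW} to show that Hall's condition passes to random layers, and he built the sorting networks with a lemma that connects prescribed vertices by short paths. His theorem gives every orientation of a Hamilton cycle. It assumes $n\ge\exp(K\nu^{-4})$ for a constant $K$, so it does not cover the range of Theorem~\ref{th:LP}. Our Lemma~\ref{le:containers}, together with the union bound in which it is used, is a streamlined form of his container argument.

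Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} observed that a full sorting network is unnecessary. Their \emph{Hamilton routers} consist of linearly many two-way switches, which are toggled to merge cycles. M\"uyesser~\cite{Mu} combined routers with random layers and a connecting lemma to find Hamilton cycles in pseudorandom graphs. The last paragraph of the proof of Lemma~\ref{le:cycle} is this toggling argument; merging cycles along $4$-cycles is itself an older device (see e.g.~\cite{KOKelly}).

The new point here is that nothing has to be set aside. Lemma~\ref{le:cycle} shows that a small surplus in Hall's condition already forces a spanning cycle in the layers, because the switches can be picked greedily along with the matchings. So there is no auxiliary structure to construct or to attach to the layers, and we never have to connect prescribed vertices. We also avoid passing from outexpansion to inexpansion.

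\subsection{Outline}

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:prelim} we state the two standard results that we use and prove the container lemma, which is the only place where robust expansion enters. Section~\ref{sec:switch} finds a spanning cycle in a cyclic sequence of expanding layers. In Section~\ref{sec:Ham} we choose the layers at random and deduce Theorems~\ref{th:main} and~\ref{th:LP}. Section~\ref{sec:conc} contains two closing remarks.

\section{Notation}\label{sec:notation}

An edge directed from $x$ to $y$ is denoted by $xy$. The sets of outneighbours and inneighbours of $x$ in $D$ are $N^+_D(x)$ and $N^-_D(x)$. For a set $S$ of vertices we put $N^\pm_D(S):=\bigcup_{x\in S}N^\pm_D(x)$. The subscript is dropped when the digraph is clear.

Paths and cycles are always directed. The words \emph{connected} and \emph{component} refer to the underlying undirected graph. A \emph{factor} of a digraph is a collection of vertex-disjoint cycles covering all its vertices. For disjoint sets $A$ and $B$, a \emph{matching from $A$ to $B$} is a set of vertex-disjoint edges directed from $A$ to $B$. It is \emph{perfect} if it covers $A\cup B$. All logarithms are natural.

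\section{Preliminaries}\label{sec:prelim}

Hall's theorem~\cite{Hall} says that if $A$ and $B$ are disjoint sets of the same size and $|N^+(S)\cap B|\ge|S|$ for all $S\subseteq A$, then there is a perfect matching from $A$ to $B$. We also need Hoeffding's inequality for sampling without replacement.

\begin{proposition}[{\cite[Theorems 1 and 4]{Hoe}}]\label{pr:hoeffding}
Let $Z$ be a subset of an $N$-element set, and let $W$ be a uniformly random $m$-element subset of the same set. Then for all $t>0$,
\[
\mathbb{P}\big(|Z\cap W|\ge (|Z|/N+t)m\big)\le \exp(-2t^2m).
\]
\end{proposition}

An obstruction to Hall's condition is a pair of sets with no edge from the first to the second. The next lemma covers all such pairs by a short list of pairs of small total size.

\begin{lemma}\label{le:containers}
Let $D=(V,E)$ be as in Theorem~\ref{th:main}. There is a family $\mathcal{C}$ of at most $n^{1+1/\nu}$ pairs $(X,Y)$ of subsets of $V$ such that
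\begin{enumerate}
\item $|X|+|Y|\le(1-\nu)n$ for all $(X,Y)\in\mathcal{C}$;
\item if $S,T\subseteq V$ are non-empty and $D$ has no edge from $S$ to $T$, then $S\subseteq X$ and $T\subseteq Y$ for some $(X,Y)\in\mathcal{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s\in V$ and each $F\subseteq V$ with $1\le|F|\le1/\nu$, put into $\mathcal{C}$ the pair
\[
X:=V\setminus N^-(F),\qquad Y:=V\setminus\big(\RN^+_\nu(X)\cup N^+(s)\big).
\]
There are at most $n\cdot n^{1/\nu}$ choices of $s$ and $F$. The degree condition gives $|X|,|Y|\le(1-\gamma)n\le(1-\tau)n$. If $|X|\ge\tau n$, then robust expansion gives $|Y|\le n-|X|-\nu n$. Otherwise $|X|+|Y|\le(\tau+1-\gamma)n\le(1-\nu)n$. This proves (i).

For (ii), take any $s\in S$, and let $F\subseteq T$ be as large as possible subject to $|N^-(F)|\ge\nu n|F|$. Single vertices satisfy this inequality, so $1\le|F|\le1/\nu$. Let $(X,Y)$ be the pair defined by $s$ and $F$. As there is no edge from $S$ to $T$, we have $S\subseteq X$ and $T\cap N^+(s)=\emptyset$. A vertex of $T\cap\RN^+_\nu(X)$ would have at least $\nu n$ inneighbours outside $N^-(F)$, so it could be added to $F$. Hence there is no such vertex, and $T\subseteq Y$.
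\end{proof}

\section{Switches: a cycle through the layers}\label{sec:switch}

This section is deterministic and applies to any digraph.

\begin{definition}
Let $A$ and $B$ be disjoint sets of $m\ge4$ vertices each. The pair $(A,B)$ is \emph{expanding} if
\[
|N^+(S)\cap B|\ge\min\{|S|+\sqrt m,\ m\}\qquad\text{for all non-empty }S\subseteq A.
\]
A \emph{switch} from $A$ to $B$ consists of all four edges from two vertices of $A$ to two vertices of $B$.
\end{definition}

\begin{proposition}\label{pr:pair}
If $(A,B)$ is expanding, then the following hold.
\begin{enumerate}
\item Every matching from $A$ to $B$ with at most two edges extends to a perfect matching from $A$ to $B$.
\item For every partition of $A$ into two non-empty parts, some vertex of $B$ has an inneighbour in each part.
\item Every vertex of $A$ lies in a switch from $A$ to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
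(i) Delete the ends of the $j\le2$ given edges. A non-empty set $S$ of remaining vertices of $A$ still has at least $\min\{|S|+2,m\}-j\ge|S|$ outneighbours in $B$, so Hall's theorem applies.

(ii) Each part $S$ has more than $|S|$ outneighbours in $B$. Since $|A|=|B|$, the two outneighbourhoods meet in $B$.

(iii) Each $a\in A$ has at least $\sqrt m+1$ outneighbours in $B$. Each $b\in B$ has at least $\sqrt m+1$ inneighbours in $A$, because the set $S:=A\setminus N^-(b)$ is either empty or satisfies $|S|+\sqrt m\le m-1$. So for fixed $a\in A$ there are more than $m$ pairs $(a',b)\in(A\setminus\{a\})\times B$ such that $ab$ and $a'b$ are edges. Two of these pairs have the same $a'$, and they give a switch.
\end{proof}

The main step comes next. Its proof uses two layers at a time to join two components by a switch.

\begin{lemma}\label{le:cycle}
Let $m\ge4$ and $k\ge2m$. Let $V_1,\dots,V_k$ be disjoint sets of $m$ vertices each, and put $V_{k+1}:=V_1$. If $(V_i,V_{i+1})$ is expanding for all $1\le i\le k$, then there is a cycle with vertex set $V_1\cup\dots\cup V_k$.
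\end{lemma}

\begin{proof}
We first find a connected subdigraph $H$ on $V_1\cup\dots\cup V_k$ of the following form. For each $i$, it contains a perfect matching $M_i$ from $V_i$ to $V_{i+1}$, and possibly two further edges which form a switch with two edges of $M_i$. It has no other edges.

Start with the vertex set $V_1$ and no edges, so that there are $m$ components. Suppose that $H$ has been built on $V_1\cup\dots\cup V_i$ and is not yet connected. Following the matchings shows that every component meets $V_i$. By Proposition~\ref{pr:pair}(ii), some $b\in V_{i+1}$ has inneighbours in $V_i$ from two different components. By Proposition~\ref{pr:pair}(iii), there is a switch from some $\{b,b'\}\subseteq V_{i+1}$ to some $\{c,c'\}\subseteq V_{i+2}$. Choose an inneighbour $a'\in V_i$ of $b'$, and then an inneighbour $a\in V_i$ of $b$ outside the component of $a'$. By Proposition~\ref{pr:pair}(i), there are perfect matchings
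\[
M_i\supseteq\{ab,\,a'b'\}\qquad\text{and}\qquad M_{i+1}\supseteq\{bc,\,b'c'\}.
\]
Add $M_i$, $M_{i+1}$ and the edges $bc'$ and $b'c$ to $H$. Every new vertex is attached to an old component, and $a$ and $a'$ now lie in the same component. So the number of components has decreased. After at most $m-1$ such steps, which use at most $2m-1$ layers, $H$ is connected. We complete $H$ by choosing the remaining perfect matchings, including $M_k$, arbitrarily.

The union of the $M_i$ is a factor of $H$. Let $U$ be a factor of $H$ with as few cycles as possible, and suppose that it has more than one. Since $H$ is connected, some edge $xy$ of $H$ joins two different cycles of $U$. Then $x$ has outdegree two in $H$, so $xy$ lies in one of our switches, say from $\{x,x'\}$ to $\{y,y'\}$. In $H$ the only outneighbours of $x$ and $x'$ are $y$ and $y'$. Hence $U$ contains $xy'$ and $x'y$, and these edges lie on different cycles. Replacing them by $xy$ and $x'y'$ merges the two cycles, contrary to the choice of $U$.
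\end{proof}

\section{Hamiltonicity}\label{sec:Ham}

It remains to show that random layers are expanding. We first contract a short path to make the required length divisible by the size of a layer.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a vertex $v$ and a length $\ell$, and let $m:=\lceil100\nu^{-3}\log n\rceil$. The degree condition forces $n\ge2$. Since also $\nu<1/2$, we have
\begin{equation}\label{eq:m}
\nu\sqrt m\ge8,\qquad 2m^2\le\ell\le n,\qquad m\le\nu m^2\le\nu n/2.
\end{equation}
Write $\ell=km+r$ with $0\le r<m$, so that $k\ge2m$. As $\delta^0(D)\ge m$, we can greedily find a path $P$ with $r$ edges from $v$ to some vertex $w$ (where $w=v$ if $r=0$). Obtain $D'$ from $D$ by deleting $V(P)\setminus\{v\}$ and changing the outneighbourhood of $v$ to $N^+_D(w)\setminus V(P)$. Then $D'$ has $n':=n-r$ vertices, where $n'\ge km$ and $n'\ge(1-\nu/2)n$. A cycle of length $km$ through $v$ in $D'$ becomes a cycle of length $\ell$ in $D$ when $v$ is replaced by $P$, so it suffices to find the former.

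Let $\mathcal{C}$ be the family given by Lemma~\ref{le:containers} for $D$. Choose a sequence $V_1,\dots,V_k$ of disjoint $m$-element subsets of $V(D')$ uniformly at random, and put $V_{k+1}:=V_1$. For fixed $i$ and $Z\subseteq V(D)$, Proposition~\ref{pr:hoeffding} applied to $Z\cap V(D')$ shows that
\begin{equation}\label{eq:sample}
|Z\cap V_i|\le\Big(\frac{|Z|}{n'}+\frac{\nu}{8}\Big)m
\end{equation}
fails with probability at most $\exp(-\nu^2m/32)\le n^{-3/\nu}$. So \eqref{eq:sample} holds for all $i$ and for both sets of every pair in $\mathcal{C}$, except with probability at most
\[
2k\cdot n^{1+1/\nu}\cdot n^{-3/\nu}\le n^{2-2/\nu}\le n^{-2}.
\]
This is less than $\mathbb{P}(v\in V_1)=m/n'$. We may therefore fix an outcome in which $v\in V_1$ and all these inequalities hold.

Suppose that some pair $(V_i,V_{i+1})$ is not expanding in $D'$. Then there is a non-empty $S\subseteq V_i$ such that $T:=V_{i+1}\setminus N^+_{D'}(S)$ is non-empty and $|S|+|T|>m-\sqrt m$. Let $S^*$ be the set $S$ with $v$ replaced by $w$ if $v\in S$. Then $D$ has no edge from $S^*$ to $T$, so some $(X,Y)\in\mathcal{C}$ satisfies $S\setminus\{v\}\subseteq X$ and $T\subseteq Y$. By \eqref{eq:sample}, Lemma~\ref{le:containers}(i) and \eqref{eq:m},
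\begin{align*}
|S|+|T|&\le1+|X\cap V_i|+|Y\cap V_{i+1}|
\le1+\Big(\frac{1-\nu}{1-\nu/2}+\frac{\nu}{4}\Big)m\\
&\le1+m-\frac{\nu m}{4}\le m-\sqrt m,
\end{align*}
a contradiction. Thus all the pairs are expanding, and Lemma~\ref{le:cycle} gives a cycle of length $km$ through $v$ in $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LP}]
The hypothesis gives $\nu^{13}n>4^{13}\log^2n$. Hence
\[
\nu n/2>2^{25}\nu^{-12}\log^2n\ge10^5\nu^{-6}\log^2n,
\]
and Theorem~\ref{th:main} applies to every integer $\ell$ with $\nu n/2\le\ell\le n$.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

The proof gives a randomised polynomial-time algorithm, since the family $\mathcal{C}$ is needed only in the analysis. Layers sampled subject to $v\in V_1$ form expanding pairs with probability at least $1-1/n$. The cycle is then found by computing $k$ bipartite perfect matchings and by finding and toggling at most $m-1$ switches.

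Lo and Patel~\cite{LP} asked how small $\nu$ and $\tau$ can be in a result of this kind, and Theorem~\ref{th:main} does not settle this. Our bound arises because the union bound needs layers of size about $\nu^{-3}\log n$, while Lemma~\ref{le:cycle} needs about as many layers as there are vertices in a layer. We have kept both steps as simple as possible and have not tried to optimise either. What is the supremum of the exponents $\alpha$ for which, when $n$ is large, the hypotheses of Theorem~\ref{th:main} with $\nu\ge n^{-\alpha}$ force a Hamilton cycle? The theorem shows that it is at least $1/6$.

\end{document}
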